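# A Tight Approximation Algorithm for Bin Packing with Fragile Objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bin packing with fragile objects, every item has a weight and a fragility, and the total weight in a bin may not exceed the fragility of any item in it. The task is to pack all items into as few bins as possible. Bansal, Liu, and Sankar (2002) gave a $2$-approximation algorithm and showed that no ratio below $\frac32$ is possible, even asymptotically, unless $\mathrm P=\mathrm{NP}$. We close this gap with a deterministic polynomial-time $\frac32$-approximation algorithm.

Let $R$ be the ratio of the largest fragility to the smallest. For every constant $\varepsilon>0$, we also compute a packing with at most $(1+\varepsilon)\mathrm{OPT}+\varepsilon\log_2R+2$ bins. For bounded $R$, this is an asymptotic approximation scheme. We show that the dependence on $R$ is nearly optimal.

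## 1 Introduction

In many packing problems, the load that a container can bear is set by its most sensitive content. A wireless channel, for example, can be shared only while the total interference is acceptable to each of its users.

We study *bin packing with fragile objects* (BPFO), the basic model of this kind. Each item has a weight and a fragility. A set of items fits into one bin if its total weight is at most its smallest fragility, and the objective is to minimize the number of bins. Classical bin packing is the case in which all fragilities are equal.

**The gap between $\frac32$ and $2$.** Bansal, Liu, and Sankar [3] introduced BPFO to model frequency allocation in cellular networks. They gave a $2$-approximation algorithm and proved a lower bound of $\frac32$ on the approximation ratio, assuming $\mathrm P\ne\mathrm{NP}$. Unlike the corresponding bound for classical bin packing, theirs also holds asymptotically. To our knowledge, $2$ has remained the best ratio for BPFO, in both the absolute and the asymptotic sense.

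**Why techniques for classical bin packing do not suffice.** Linear grouping [7] relies on replacing an item by a lighter one. In BPFO the lighter item may be more fragile. If weights and fragilities increase together, then no item is a safe substitute for any other. Rounding fragilities down does not help, since it can destroy every tightly packed bin.

Moreover, fragilities may span many orders of magnitude, with only one or two bins at each. An algorithm that wastes one bin per order of magnitude can therefore lose a factor of $2$.

### 1.1 Our Contributions

We determine the approximability of BPFO. Let $\mathrm{OPT}$ denote the minimum number of bins. Our main result matches the lower bound of [3] exactly.

**Theorem 1.** *There is a deterministic polynomial-time algorithm for BPFO that uses at most $\frac32\mathrm{OPT}$ bins.*

The proof rests on a second algorithm, which is nearly optimal whenever the number of bins is large compared with the number of scales. Let $R$ be the ratio of the largest fragility to the smallest.

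**Theorem 2.** *For every constant $\varepsilon>0$, there is a deterministic polynomial-time algorithm for BPFO that uses at most $(1+\varepsilon)\mathrm{OPT}+\varepsilon\log_2R+2$ bins.*

In particular, BPFO has an asymptotic approximation scheme when $R$ is bounded, and even when $R\le 2^{O(\mathrm{OPT})}$. A quantitative form of the lower bound of [3] shows that the term $\varepsilon\log_2R$ cannot be improved much.

**Theorem 3.** *Let $0<\delta<\frac12$ and $C\ge1$ be constants. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm for BPFO always uses at most $(\frac32-\delta)\mathrm{OPT}+C(1+\log_2R)^{1-\delta}$ bins.*

The table compares the bounds.

| | Negative (unless $\mathrm P=\mathrm{NP}$) | Positive |
|---|---|---|
| Approximation ratio | below $\frac32$, even asymptotically [3] | $2$ [3]; $\ \frac32$ (Theorem 1) |
| Bound in terms of $R$ | $(\frac32-\delta)\mathrm{OPT}+O((1+\log R)^{1-\delta})$ (Theorem 3) | $(1+\varepsilon)\mathrm{OPT}+\varepsilon\log_2R+2$ (Theorem 2) |

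### 1.2 Related Work

**Fragile objects.** Bansal et al. [3] also showed how to use only $\mathrm{OPT}$ bins if fragilities may be exceeded by a factor of $2$. Chan et al. [4] studied the online problem. Clautiaux et al. [6] developed lower bounds and heuristics, and Alba Martínez et al. [1] developed exact algorithms.

**Bin packing.** For classical bin packing, First Fit Decreasing attains the optimal absolute ratio $\frac32$ [12]. Asymptotic schemes are due to Fernandez de la Vega and Lueker [7], who introduced linear grouping, and to Karmarkar and Karp [9]. For ordered open-end bin packing, where feasibility also depends on an order of the items, Balogh, Epstein, and Levin [2] group items within constantly many intervals of the order. We apply linear grouping at the nodes of a binary tree of intervals.

**Shifting and rounding.** We choose where to cut an instance by the averaging argument of Hochbaum and Maass [8]. For bottleneck multiple knapsack, Chen et al. [5] shift items into knapsacks of much larger capacity, where their weight is easy to accommodate. Our Lemma 17 is a step of this kind for the items that cross a cut. We round a linear program by counting the positive variables of a basic solution, as in [9, 11].

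## 2 Technical Overview

**Our framework.** Sort the items by fragility, and call the first item of a bin its *leader*. The leader alone determines how much weight the bin can hold. Any other item can be replaced by a lighter one, provided that the new item also comes after the leader.

Our algorithms split the sorted list into intervals and pack each interval separately. Dynamic programming finds the best split. We therefore need good procedures for single intervals, and a proof that some split loses little.

### 2.1 Bounded Fragility Ratios

**Challenges.** After merging small items, every bin holds constantly many items. However, the valid substitutes for an item depend on the position of its leader. There is no evident way to reduce the instance to constantly many item types.

**Our algorithm.**

- **Step 1 (Cells).** Build a binary tree on the sorted list. The nodes at one low level, called cells, have constant size.
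- **Step 2 (Groups).** At each node far above the cells, group the items of its right half by weight.
- **Step 3 (Pattern LP).** Solve a linear program that selects, for each cell, all bins whose leaders lie in that cell.
- **Step 4 (Rounding).** Keep the integrally selected bins, and give each remaining item its own bin.

**Main techniques.** For a leader in the left half of a node, all items in the right half have sufficient fragility. Linear grouping is therefore valid at each node. It is too costly at low nodes, so inside a cell we enumerate all possibilities instead. We separate the two regimes by a band of levels that an optimal packing rarely uses. The linear program then has far fewer coupling constraints than cells, so a basic solution is integral on almost every cell.

### 2.2 Arbitrary Fragilities

**Challenges.** The ratio $\frac32$ pays for exactly one extra bin per two optimal bins. That bin must cover both the cost of splitting the list and the error made inside an interval.

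**Our algorithm.**

- **Step 1 (Intervals).** Pack each interval by enumeration and by the algorithm of Theorem 2, and keep the best result.
- **Step 2 (Splitting).** Compute the cheapest split into intervals.

**Main techniques.** We order the optimal bins by capacity. We cut before each bin whose capacity is at least twice the total capacity of all earlier bins, which divides the bins into *chains*. All items that enter a chain from earlier bins fit into half of one extra bin. For a short chain, the other half absorbs the error of the enumeration. A long chain of $k$ bins has capacity ratio at most $3^k$, so Theorem 2 applies. Chains with a single bin are joined to a neighbor or charged to one.

## 3 Notation

We write $[n]=\{1,\dots,n\}$. An instance consists of items $[n]$, where item $i$ has rational weight $w(i)>0$ and rational fragility $f(i)\ge w(i)$. We number the items so that $f(1)\le\dots\le f(n)$. Thus $R=f(n)/f(1)$. An *interval* is a set of consecutive items.

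For a set $B$ of items, $w(B)$ denotes its total weight. A bin $B$ is *feasible* if $w(B)\le f(i)$ for all $i\in B$. The *leader* of a nonempty bin is its item of smallest index, and its *capacity* is the fragility of the leader. A *packing* is a partition of the items into feasible bins, some of which may be empty.

*Truncating* the fragilities at $x$ means replacing each $f(i)$ by $\min\{f(i),x\}$. A bin that is feasible after truncation was feasible before. A feasible bin of weight at most $x$ stays feasible.

A *packing procedure* is a deterministic polynomial-time algorithm that returns a packing of any given set of items. Whenever one of our procedures fails to find a packing, it returns one bin per item.

## 4 An Algorithm for Bounded Fragility Ratios

This section establishes the following statement.

**Proposition 4.** *For all constants $0<\varepsilon\le1$ and $\rho\ge1$, there is a packing procedure with the following guarantee. Let $J$ be a set of items with smallest fragility $F$. If $J$ has a packing with $k$ bins, each of weight at most $\rho F$, then the procedure uses at most $(1+\varepsilon)k+2$ bins on $J$.*

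The main part of the proof concerns instances with few items per bin.

**Proposition 5.** *For all constants $0<\varepsilon\le 1$ and $\kappa\in\mathbb N$, there is a packing procedure that uses at most $(1+\varepsilon)\mathrm{OPT}$ bins on every instance in which no feasible bin has more than $\kappa$ items.*

### 4.1 Proof Roadmap

1. **Existence of a structured packing.** We bound the number and the sizes of the groups (Lemma 7). We then show that some near-optimal packing respects the rounded weights (Lemma 9).
2. **Pattern LP.** Every structured packing gives a solution of a linear program of polynomial size (Lemma 11).
3. **Rounding.** We convert a basic optimal solution into a packing (Lemma 12). This proves Proposition 5.
4. **Small items.** We merge small items into parcels at little cost (Lemmas 13 and 14). This proves Proposition 4.

### 4.2 Preliminaries

In Sections 4.2–4.5, no feasible bin has more than $\kappa$ items. In particular, $n\le\kappa\cdot\mathrm{OPT}$. Let $T=\lceil 2\kappa/\varepsilon\rceil$. Choose an even constant $g\ge2$ such that $\theta=2^{-g/2}$ satisfies $(2\kappa+8)\theta\le\varepsilon/(2\kappa)$. Then
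$$
\frac1T+(2\kappa+8)\theta\le\frac{\varepsilon}{\kappa}. \tag{1}
$$

**The tree.** A *node* at level $h\ge0$ is a range $\{a2^h+1,\dots,(a+1)2^h\}$, where $a\ge0$ is an integer, that contains at least one item. For $h\ge1$, the range has a left half and a right half. The node is *branching* if its right half contains an item. In that case its left half contains exactly $2^{h-1}$ items. Hence level $h$ has at most $2n/2^h$ branching nodes.

For items $i<j$, the *separator* of $i$ and $j$ is the unique node with $i$ in its left half and $j$ in its right half.

The algorithm tries every $\ell\in\{0,g,2g,\dots,(T-1)g\}$. Fix one such value and let $b=2^\ell$. Note that $b$ is bounded by a constant.

**Definition 6 (Cells, High Nodes, and Groups).** A *cell* is the set of items in a node at level $\ell$. A *high node* is a branching node at a level $\ell+d$ with $d>g$. For such a node $v$, let
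$$
s(v)=b\,2^{\lceil d/2\rceil}.
$$
Sort the items in the right half of $v$ by nondecreasing weight. Cut this list into consecutive *groups* of $s(v)$ items, where the last group may be smaller. For a group $G$, let $v(G)$ be its node and let $\omega(G)$ be the largest weight in $G$. Groups of different nodes are regarded as distinct, and $\Gamma$ denotes the total number of groups.

**Lemma 7.** *We have $\sum_{v\text{ high}}s(v)\le6\theta n$ and $\Gamma\le2\theta n/b$.*

*Proof.* Level $\ell+d$ has at most $2n/(b2^d)$ branching nodes. Since $g$ is even,
$$
\sum_{v\text{ high}}s(v)\le 2n\sum_{d>g}2^{-\lfloor d/2\rfloor}=6\theta n .
$$
The right half of a high node at level $\ell+d$ has at most $b2^{d-1}$ items. As $d\ge3$, this number is a multiple of $s(v)$, so the node has at most $2^{d-1-\lceil d/2\rceil}$ groups. Therefore
$$
\Gamma\le\frac nb\sum_{d>g}2^{-\lceil d/2\rceil}=\frac{2\theta n}{b}. \qquad\blacksquare
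$$

### 4.3 Existence of a Structured Packing

**Definition 8 (Structured Packings).** Consider a bin with leader $a$. An item of the bin is *local* if it lies in the cell of $a$, and *remote* otherwise. The bin is *structured* if the following conditions hold.

(i) For each remote item $i$, the separator of $a$ and $i$ is a high node. Let $G(i)$ be the group of this node that contains $i$.

(ii) We have $\displaystyle\sum_{i\text{ local}}w(i)+\sum_{i\text{ remote}}\omega(G(i))\le f(a)$.

A packing is *structured* if all its bins are nonempty and structured.

A structured bin is feasible, since $w(i)\le\omega(G(i))$. A bin with one item is always structured.

**Lemma 9.** *For some $\ell\in\{0,g,\dots,(T-1)g\}$, there is a structured packing with at most $\mathrm{OPT}+n/T+6\theta n$ bins.*

*Proof.* We modify an optimal packing in two steps. No leader is moved.

**Step 1: Clearing a band of levels.** For an item $i$ that is not a leader, let $h(i)$ be the level of the separator of $i$ and the leader of its bin. The $T$ ranges $(\ell,\ell+g]$ are disjoint. We can therefore choose $\ell$ so that at most $n/T$ items have $h(i)\in(\ell,\ell+g]$. Move each of these items into a new bin of its own.

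Every remaining non-leader $i$ has $h(i)\le\ell$ or $h(i)>\ell+g$. In the first case $i$ is local, and in the second its separator is high. Thus condition (i) holds.

**Step 2: Shifting at each high node.** Fix a high node $v$ and let $s=s(v)$. Let $y_1,\dots,y_r$ be the remote items whose separator from their leader is $v$. List them in the order used to form the groups of $v$.

Remove all these items from their bins. For each $j\le r-s$, put $y_j$ in the place previously occupied by $y_{j+s}$. Give each of the at most $s$ other items a new bin. Every remote item belongs to the list of exactly one node, so we can do this at all high nodes simultaneously.

Consider the bin that receives $y_j$ in place of $y_{j+s}$. Its leader lies in the left half of $v$, and $y_j$ lies in the right half. Hence the leader is unchanged, and its separator from $y_j$ is $v$. This preserves condition (i).

The items $y_j$ and $y_{j+s}$ are at least $s$ positions apart in the sorted list of $v$. So $y_{j+s}$ lies in a later group than $y_j$, and
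$$
\omega(G(y_j))\le w(y_{j+s}).
$$
Thus the left-hand side of condition (ii) is at most the weight of the bin before Step 2, and (ii) follows.

Step 1 adds at most $n/T$ bins. By Lemma 7, Step 2 adds at most $6\theta n$ bins. $\blacksquare$

### 4.4 Pattern LP

A pattern describes the role of every item of one cell. It refers to items outside the cell only through their groups.

**Definition 10 (Patterns).** A *pattern* $\pi$ of a cell $X$ consists of the following data.

(i) A family of disjoint nonempty subsets of $X$, called *cores*.

(ii) For each core $Q$, a multiset $\mathcal R_Q$ of at most $\kappa$ groups, called its *requests*. For each $G\in\mathcal R_Q$, the cell $X$ must lie in the left half of $v(G)$. Moreover,
$$
w(Q)+\sum_{G\in\mathcal R_Q}\omega(G)\le f(\min Q). \tag{2}
$$

(iii) For each item of $X$ outside the cores, one group containing it, to which the item is *offered*.

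Let $\operatorname{cost}(\pi)$ be the number of cores. Let $\operatorname{req}_G(\pi)$ be the number of requests for $G$, and let $\operatorname{off}_G(\pi)$ be the number of items offered to $G$.

Let $\Pi_X$ be the set of patterns of $X$. The *pattern LP* has a variable $x_\pi$ for each pattern of each cell:
$$
\begin{aligned}
\min\quad&\sum_\pi\operatorname{cost}(\pi)\,x_\pi\\
\text{s.t.}\quad&\sum_{\pi\in\Pi_X}x_\pi=1&&\text{for every cell }X,\\
&\sum_\pi\operatorname{off}_G(\pi)\,x_\pi\le\sum_\pi\operatorname{req}_G(\pi)\,x_\pi&&\text{for every group }G,\\
&x_\pi\ge0&&\text{for every pattern }\pi .
\end{aligned}
$$

**Lemma 11.** *A basic optimal solution of the pattern LP can be computed in polynomial time. Its value is at most the number of bins in any structured packing.*

*Proof.* Given a structured packing, define a pattern for each cell $X$ as follows. Each bin whose leader lies in $X$ contributes one core, namely its set of local items. This core requests $G(i)$ for each remote item $i$ of the bin. There are at most $\kappa$ such items because the bin is feasible. The left half of $v(G(i))$ contains the leader, and hence all of $X$. Inequality (2) is condition (ii) of Definition 8.

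Every item $i\in X$ outside these cores is remote in its own bin, and we offer it to $G(i)$. Over all cells, each group then has equally many offers and requests. So these patterns form an integral solution whose cost is the number of bins. In particular, the LP is feasible.

A cell has at most $b$ items, and $\Gamma\le n$. Hence each cell has $n^{O(b\kappa)}$ patterns, up to a constant factor. The LP therefore has polynomial size. $\blacksquare$

### 4.5 Rounding the Pattern LP

**Lemma 12.** *Given a basic feasible solution of the pattern LP with value $z$, we can compute in polynomial time a packing with at most $z+2(\kappa+1)\theta n$ bins.*

*Proof.* In a basic solution, the number of positive variables is at most the number of cells plus $\Gamma$. Every cell has at least one positive variable. Hence at most $\Gamma$ cells have more than one, and we call these cells *fractional*. Every other cell is *integral* and selects one pattern with value $1$.

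Open a bin for every core of an integral cell. This uses at most $z$ bins. For each group $G$, match as many as possible of the items offered to $G$ by integral cells to distinct requests for $G$ made by integral cells. Put each matched item into the bin of the requesting core.

Such an item weighs at most $\omega(G)$. It also comes after every item of the core, since it lies in the right half of $v(G)$ and the core lies in the left half. By (2), all these bins are feasible.

We now count the unpacked items. By the LP constraint for $G$, the number of unmatched items offered to $G$ by integral cells is at most
$$
\sum_{X\text{ fractional}}\ \sum_{\pi\in\Pi_X}\operatorname{req}_G(\pi)\,x_\pi .
$$
A pattern makes at most $b\kappa$ requests in total. Summing over all groups therefore gives at most $\Gamma b\kappa$ unmatched items. In addition, the fractional cells contain at most $\Gamma b$ items.

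Give each unpacked item its own bin. By Lemma 7, this adds at most $(\kappa+1)b\Gamma\le2(\kappa+1)\theta n$ bins. $\blacksquare$

*Proof of Proposition 5.* Solve and round the pattern LP for each value of $\ell$, and return the best packing. By Lemmas 9, 11, and 12 and inequality (1), the number of bins is at most
$$
\mathrm{OPT}+n\Bigl(\frac1T+(2\kappa+8)\theta\Bigr)\le\mathrm{OPT}+\frac{\varepsilon n}{\kappa}\le(1+\varepsilon)\mathrm{OPT}. \qquad\blacksquare
$$

### 4.6 Packing Small Items

The next lemma fills prescribed amounts of room while leaving out at most one item per bin. We use it here and in Section 5.4.

**Lemma 13.** *Let $S$ be a set of items. Let $\varphi_1,\dots,\varphi_k$ be positive numbers and let $r_1,\dots,r_k\ge0$. Suppose that*
$$
w(\{i\in S:f(i)\le x\})\le\sum_{j:\ \varphi_j\le x}r_j\qquad\text{for all real }x. \tag{3}
$$
*Then we can partition $S$ in polynomial time into sets $S_1,\dots,S_k,O$ such that $|O|\le k$, each $w(S_j)\le r_j$, and $f(i)\ge\varphi_j$ for all $i\in S_j$.*

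*Proof.* See Appendix A. $\blacksquare$

Condition (3) holds, in particular, if a partition with these properties and with $O=\emptyset$ exists.

Now let $J$, $F$, and $k$ be as in Proposition 4. Scale the instance so that $F=1$, and truncate the fragilities at $\rho$. The assumed packing with $k$ bins remains feasible.

Let $M=\lceil6/\varepsilon\rceil$ and $\gamma=1/(2M)$. An item is *small* if its weight is at most $\gamma$. Scan the small items in order and collect them into *parcels*, closing a parcel as soon as its weight exceeds $\gamma$. Every parcel has weight in $(\gamma,2\gamma]$, and a remainder of weight at most $\gamma$ may be left over.

Treat each parcel as one item whose fragility is that of its first member. Let $J'$ be the instance formed by the parcels and the items that are not small.

**Lemma 14.** *The instance $J'$ has a packing with at most $(1+2/M)k+1$ bins.*

*Proof.* Let $B_1,\dots,B_k$ be the assumed packing of $J$. We may suppose that no bin is empty. Let $\varphi_j$ be the capacity of $B_j$, and let $r_j$ be the total weight of its small items. Add one further pair with $\varphi_0=1$ and $r_0=2\gamma$.

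We verify (3) for the set of parcels. For $x<1$, the left-hand side is zero. For $x\ge1$, the parcels of fragility at most $x$ form a prefix of the list of parcels. All but the last of them consist only of small items of fragility at most $x$. Such items lie in bins $B_j$ with $\varphi_j\le x$, and the last parcel weighs at most $r_0$. Thus (3) holds.

Lemma 13 gives sets $S_0,S_1,\dots,S_k,O$ of parcels. For $j\in[k]$, replace the small items of $B_j$ by $S_j$. The weight does not increase and all fragilities are at least $\varphi_j$, so the bin remains feasible.

The set $S_0$ has at most one parcel and $O$ has at most $k+1$. Any $M$ parcels weigh at most $1$ and so form a feasible bin. Hence $S_0\cup O$ needs at most
$$
\Bigl\lceil\frac{k+2}{M}\Bigr\rceil\le\frac{k+1}{M}+1\le\frac{2k}{M}+1
$$
further bins. $\blacksquare$

*Proof of Proposition 4.* In $J'$, all weights exceed $\gamma$ and all fragilities are at most $\rho$. We can therefore apply Proposition 5 with $\kappa=\lceil\rho/\gamma\rceil$ and accuracy $1/M$. Replace each parcel by its members, and put the remainder into one more bin. This gives a packing of $J$. By Lemma 14 and $k\ge1$, its number of bins is at most
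$$
\Bigl(1+\frac1M\Bigr)\Bigl(\Bigl(1+\frac2M\Bigr)k+1\Bigr)+1\le\Bigl(1+\frac6M\Bigr)k+2\le(1+\varepsilon)k+2. \qquad\blacksquare
$$

## 5 An Algorithm for Arbitrary Fragilities

We now prove Theorems 2 and 1, in this order.

### 5.1 Proof Roadmap

1. **Cutting the instance.** We bound the cost of separating an interval from the items before it (Lemma 17).
2. **Shifting across scales.** We cut at evenly spaced scales and apply Proposition 4. This proves Theorem 2.
3. **Intervals with few bins.** If a packing has constantly many bins and one of them is half empty, we find a packing with no more bins (Lemma 18).
4. **Chains.** We divide an optimal packing into chains and bound the cost of each (Lemmas 20 and 21). This proves Theorem 1.

### 5.2 Preliminaries

**Observation 15.** *Given a packing procedure, we can compute in polynomial time a partition of $[n]$ into intervals that minimizes the total number of bins the procedure uses on them.*

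Indeed, take vertices $0,\dots,n$. For $i<j$, let the length of the arc $(i,j)$ be the number of bins used on $\{i+1,\dots,j\}$. The best partition is a shortest path from $0$ to $n$.

It therefore suffices to exhibit a good partition, and we may use an optimal packing to do so. Fix an optimal packing $B_1,\dots,B_m$, where $m=\mathrm{OPT}$. Order its bins so that their leaders satisfy $1=a_1<a_2<\dots<a_m$, and set $a_{m+1}=n+1$. The capacities $c_j=f(a_j)$ are nondecreasing.

**Definition 16 (Segments and Pressure).** A *segment* $[p,q]$ is a sequence of consecutive bins $B_p,\dots,B_q$. Its interval of items is
$$
J[p,q]=\{a_p,a_p+1,\dots,a_{q+1}-1\}.
$$
The *pressure* at $p$ is $U(p)=(c_1+\dots+c_{p-1})/c_p$.

A partition of the bins into segments induces a partition of the items into intervals. The smallest fragility in $J[p,q]$ is $c_p$.

**Lemma 17.** *The interval $J=J[p,q]$ has a packing consisting of*

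(i) *the bins $B_j\cap J$ for $p\le j\le q$;*

(ii) *at most $2U(p)$ bins of weight at most $c_p$, and no such bins if $U(p)\le\frac12$;*

(iii) *one bin of weight at most $c_p/2$, which may be empty and is empty if $p=1$.*

*In particular, every bin of this packing has weight at most $c_q$.*

*Proof.* A bin $B_j$ with $j>q$ contains no item before $a_{q+1}$, so it does not meet $J$. It remains to pack the pieces $B_j\cap J$ with $j<p$. Each piece weighs at most $c_j\le c_p$, and their total weight is at most $U(p)c_p$.

As long as two pieces have weight at most $c_p/2$, merge them. Every resulting piece weighs at most $c_p$. It is a feasible bin, because all items of $J$ have fragility at least $c_p$.

At most one piece of weight at most $c_p/2$ remains, and it forms the bin in (iii). If there are $e\ge1$ other pieces, then $e\,c_p/2<U(p)c_p$. Hence $e<2U(p)$, which is impossible when $U(p)\le\frac12$. $\blacksquare$

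### 5.3 Shifting Across Scales

*Proof of Theorem 2.* We may assume $\varepsilon\le1$. Let $\Lambda=\lceil16/\varepsilon\rceil$. Apply Observation 15 to the procedure of Proposition 4 with accuracy $\varepsilon/2$ and $\rho=2^\Lambda$.

Define the *scale* of $B_j$ as $\lambda(j)=\lfloor\log_2(c_j/c_1)\rfloor$, and let $L=\lambda(m)\le\log_2R$. For $t\in[L]$, let $p(t)$ be the first index whose scale is at least $t$. Then $c_{p(t)}\ge2^tc_1$, and the bins before $p(t)$ are exactly those with $\lambda(j)<t$. Hence
$$
\sum_{t=1}^LU(p(t))\le\sum_{j=1}^m\ \sum_{t>\lambda(j)}2^{\lambda(j)+1-t}=2m .
$$
By averaging over the residues modulo $\Lambda$, there is a residue class $D\subseteq[L]$, possibly empty, such that
$$
\sum_{t\in D}\bigl(4U(p(t))+4\bigr)\le\frac{8m+4L}{\Lambda}\le\frac\varepsilon2m+\varepsilon L. \tag{4}
$$

Start a segment at index $1$ and at every index $p(t)$ with $t\in D$. Consider a resulting segment $[p,q]$ with $k$ bins. No $t\in D$ satisfies $\lambda(p)<t\le\lambda(q)$, since otherwise $p<p(t)\le q$. Thus $\lambda(q)-\lambda(p)\le\Lambda-1$, and so $c_q\le\rho c_p$.

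By Lemma 17 and Proposition 4, the procedure packs $J[p,q]$ into at most
$$
\Bigl(1+\frac\varepsilon2\Bigr)\bigl(k+2U(p)+1\bigr)+2\le\Bigl(1+\frac\varepsilon2\Bigr)k+4U(p)+4
$$
bins. For the first segment, Lemma 17 needs no additional bins, so the bound is $(1+\frac\varepsilon2)k+2$. Summing over all segments and using (4) gives at most $(1+\varepsilon)m+\varepsilon\log_2R+2$ bins. $\blacksquare$

### 5.4 Packing Intervals with Few Bins

For an interval that needs only a few bins, the additive term in Theorem 2 is too large. We avoid it by using the free room in the bin from Lemma 17(iii).

**Lemma 18.** *For all constants $K\in\mathbb N$ and $\rho\ge1$, there is a packing procedure with the following guarantee. Let $J$ be a set of items with smallest fragility $F$. Suppose that $J$ has a packing with $k\le K$ bins such that*

(i) *one designated bin, possibly empty, has weight at most $F/2$;*

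(ii) *at most one bin has weight greater than $\rho F$.*

*Then the procedure uses at most $k$ bins on $J$.*

*Proof.* Let $A_1,\dots,A_k$ be the assumed packing, where $A_1$ is the designated bin. We may suppose that the other bins are nonempty. Call an item *tiny* if its weight is at most $F/(2K)$. Let $Q_j$ be the set of items of $A_j$ that are not tiny.

A bin of weight at most $\rho F$ has at most $2K\rho$ items that are not tiny. By (ii), we can therefore enumerate all but one of the sets $Q_j$. The remaining set consists of all other non-tiny items. We also enumerate $k$ and the capacities $\varphi_2,\dots,\varphi_k$ of $A_2,\dots,A_k$, each of which is the fragility of an item. There are polynomially many guesses.

Consider the correct guess. Set
$$
\varphi_1=F,\qquad r_1=\frac F2-w(Q_1),\qquad r_j=\varphi_j-w(Q_j)\quad(2\le j\le k).
$$
The tiny items of $A_j$ have total weight at most $r_j$ and fragilities at least $\varphi_j$. So (3) holds for the set of all tiny items, and Lemma 13 yields sets $S_1,\dots,S_k,O$.

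For $j\ge2$, the bin $Q_j\cup S_j$ has weight at most $\varphi_j$, and all its fragilities are at least $\varphi_j$. Hence it is feasible. The set $O$ contains at most $K$ tiny items, so $w(O)\le F/2$. Thus $Q_1\cup S_1\cup O$ has weight at most $F$ and is feasible as well.

The procedure tries every guess and returns the best feasible packing it obtains. $\blacksquare$

### 5.5 Decomposing into Chains

**Definition 19 (Breaks and Chains).** An index $p\in[m]$ is a *break* if $U(p)\le\frac12$. In particular, $1$ is a break. Starting a new segment at every break divides the optimal bins into *chains*. A chain is *short* if it has at most $17$ bins, and *long* otherwise. A chain with one bin is a *singleton*.

**Lemma 20.** *If $[p,q]$ is a chain with $k$ bins, then $c_q\le3^kc_p$.*

*Proof.* Write $C_j=c_1+\dots+c_j$. Since $p$ is a break, $C_p\le\frac32c_p$. For $p<j\le q$, the index $j$ is not a break. Hence $c_j<2C_{j-1}$ and $C_j<3C_{j-1}$. It follows that $c_q\le C_q\le3^{k-1}\cdot\frac32c_p$. $\blacksquare$

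We define a packing procedure $\mathcal P$. Given a set $J$ of items, it returns the best of the following packings.

1. The single bin $J$, if this bin is feasible.
2. The packing from Lemma 18 with $K=19$ and $\rho=3^{17}$.
3. For each $x\in\{f(i):i\in J\}$ with $x\ge\max_{i\in J}w(i)$, the packing from Theorem 2 with $\varepsilon=\frac1{10}$, applied to $J$ with fragilities truncated at $x$.

All parameters are absolute constants, so $\mathcal P$ runs in polynomial time.

**Lemma 21.** *Let $[p,q]$ be a segment with $k$ bins.*

(i) *If it is a short chain, or a short chain followed by a singleton, then $\mathcal P$ uses at most $k+1$ bins on $J[p,q]$.*

(ii) *If it is a long chain, then $\mathcal P$ uses at most $\frac32k-\frac12$ bins on $J[p,q]$.*

*Proof.* In both cases $p$ is a break. Lemma 17 therefore gives a packing of $J[p,q]$ with $k+1$ bins, one of which has weight at most $c_p/2$.

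(i) Here $k+1\le19$. By Lemma 20, every bin of this packing has weight at most $3^{17}c_p$, except possibly the bin that comes from the appended singleton. Thus Lemma 18 applies with $F=c_p$.

(ii) Every bin of the packing has weight at most $c_q$, and $c_q$ is the fragility of the item $a_q\in J[p,q]$. So $\mathcal P$ tries $x=c_q$, and the truncated instance has optimum at most $k+1$. By Lemma 20, its fragility ratio is at most $3^k\le2^{2k}$. Theorem 2 gives at most
$$
\frac{11}{10}(k+1)+\frac{2k}{10}+2=\frac{13k+31}{10}\le\frac32k-\frac12
$$
bins, where the last inequality uses $k\ge18$. $\blacksquare$

*Proof of Theorem 1.* Apply Observation 15 to $\mathcal P$. We construct a partition into segments whose total cost is at most $\frac32m$.

Consider a maximal run of consecutive singletons. If its length is odd, set its first singleton aside. Join the other singletons of the run in consecutive pairs. A singleton that was set aside either is $B_1$ or directly follows a chain with at least two bins. If that chain is short, append the singleton to it. All chains not joined in this way remain segments of their own.

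Each resulting segment is of one of four kinds.

- **A short chain, possibly followed by a singleton, with $k\ge2$ bins in total.** This includes the pairs of singletons. By Lemma 21(i), the cost is at most $k+1\le\frac32k$.
- **A long chain with $k$ bins.** By Lemma 21(ii), the cost is at most $\frac32k-\frac12$.
- **A singleton directly after a long chain.** By Lemma 21(i), the cost is at most $2=\frac32+\frac12$. The excess of $\frac12$ is covered by the saving on the preceding long chain. Each long chain is charged at most once.
- **The singleton $B_1$.** Here $J[1,1]\subseteq B_1$, so $\mathcal P$ uses one bin.

The total is at most $\frac32m=\frac32\mathrm{OPT}$. $\blacksquare$

## 6 Hardness Result

The asymptotic lower bound of $\frac32$ is due to Bansal et al. [3]. To obtain Theorem 3, we use the standard device of placing copies of a hard instance at separate scales, and keep track of $R$.

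We reduce from the NP-complete problem Partition [10]. Given positive integers $z_1,\dots,z_t$ with sum $2W$, it asks whether some subset sums to $W$. We may assume that every $z_i$ is at most $W$.

*Proof of Theorem 3.* Let $\sigma=\lceil\log_2(W+1)\rceil$. Choose an integer $N\ge(C\sigma/\delta)^{1/\delta}$ that is polynomial in $\sigma$. For $j=0,\dots,N-1$, create a copy of the Partition instance in which item $i$ has weight $z_i(W+1)^j$ and fragility $W(W+1)^j$. The resulting instance has polynomial size.

An item of a later copy is heavier than the fragility of every item of an earlier copy. Hence no feasible bin contains items of two copies. One copy fits into two bins if and only if the Partition instance has a solution. Thus $\mathrm{OPT}=2N$ for a yes-instance, and $\mathrm{OPT}\ge3N$ for a no-instance.

Since $R=(W+1)^{N-1}$, we have $1+\log_2R\le N\sigma$. Therefore
$$
C(1+\log_2R)^{1-\delta}\le C\sigma N^{1-\delta}\le\delta N .
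$$
On a yes-instance, an algorithm with the stated guarantee would use at most $(\frac32-\delta)2N+\delta N<3N$ bins. It would thus decide Partition in polynomial time. $\blacksquare$

## 7 Conclusion and Discussion

We gave a $\frac32$-approximation algorithm for bin packing with fragile objects. Together with the lower bound of [3], this shows that the best polynomial-time ratio is exactly $\frac32$, both absolutely and asymptotically, unless $\mathrm P=\mathrm{NP}$. Theorem 2 shows that the asymptotic hardness requires a fragility ratio exponential in the number of bins.

Our algorithms rely on enumeration, and their running times are polynomials of very high degree. It would be useful to reach the ratio $\frac32$ with a fast combinatorial algorithm, or to obtain a fully polynomial asymptotic scheme for bounded $R$.

We also do not address the variant in [3] that uses exactly $\mathrm{OPT}$ bins and lets the fragilities be exceeded. It is natural to ask whether the factor $2$ proved there can be lowered to $1+\varepsilon$.

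## References

[1] M. A. Alba Martínez, F. Clautiaux, M. Dell'Amico, and M. Iori. Exact algorithms for the bin packing problem with fragile objects. *Discrete Optimization*, 10, 2013.

[2] J. Balogh, L. Epstein, and A. Levin. More on ordered open end bin packing. arXiv:2010.07119, 2020.

[3] N. Bansal, Z. Liu, and A. Sankar. Bin-packing with fragile objects and frequency allocation in cellular networks. *Wireless Networks*, 15, 2009. Preliminary version in IFIP TCS 2002.

[4] W.-T. Chan, F. Y. L. Chin, D. Ye, G. Zhang, and Y. Zhang. Online bin packing of fragile objects with application in cellular networks. In *Internet and Network Economics (WINE)*, 2005.

[5] L. Chen, T. Hu, Y. Mao, Y. Chen, L. Mei, A. Zhang, G. Chen, and G. Zhang. Near-tight approximation algorithms for bottleneck multiple knapsack problems. arXiv:2605.05233, 2026.

[6] F. Clautiaux, M. Dell'Amico, M. Iori, and A. Khanafer. Lower and upper bounds for the bin packing problem with fragile objects. *Discrete Applied Mathematics*, 163, 2014.

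[7] W. Fernandez de la Vega and G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica*, 1, 1981.

[8] D. S. Hochbaum and W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *Journal of the ACM*, 32, 1985.

[9] N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In *FOCS*, 1982.

[10] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.

[11] J. K. Lenstra, D. B. Shmoys, and É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Mathematical Programming*, 46, 1990.

[12] D. Simchi-Levi. New worst-case results for the bin-packing problem. *Naval Research Logistics*, 41, 1994.

## A Proof of Lemma 13

Renumber the pairs so that $\varphi_1\le\dots\le\varphi_k$, and list the items of $S$ by nondecreasing fragility. We fill greedily in this order and set the overflowing items aside, as in the $2$-approximation of [3]. In round $j=1,\dots,k$, remove the longest prefix of the current list that has weight at most $r_j$, and call it $S_j$. If the list is still nonempty, move its first item to $O$. By construction, $w(S_j)\le r_j$ and $|O|\le k$.

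We claim that if an item $i$ is still in the list after $j$ rounds, where $0\le j\le k$, then $j<k$ and $f(i)\ge\varphi_{j+1}$.

Since $i$ remains, each round $j'\le j$ moved an item to $O$, and hence removed total weight greater than $r_{j'}$. All removed items have fragility at most $f(i)$. Counting $i$ as well, we obtain
$$
w(\{i'\in S:f(i')\le f(i)\})>r_1+\dots+r_j .
$$
By (3) with $x=f(i)$, some index $j'>j$ satisfies $\varphi_{j'}\le f(i)$. This proves the claim.

For $j=k$, the claim shows that the list is empty at the end. Every item of $S_j$ was still in the list after $j-1$ rounds, so its fragility is at least $\varphi_j$. $\blacksquare$
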